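\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\sS}{\mathcal S}
\newcommand{\Dim}{\mathrm{Dim}_H\,}
\newcommand{\Dlog}{\mathrm{Den}_{\log}\,}
\newcommand{\Dpix}{\mathrm{Den}_{pix}\,}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}

\title[Sojourn times in arbitrary regions]{Sojourn time dimensions of fractional Brownian motion in arbitrary regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
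We compute the macroscopic Hausdorff dimension, the pixel density and the logarithmic density of $\{t\ge1:(t,B_t)\in G\}$, where $B$ is a fractional Brownian motion in $\R^d$ and $G$ is any Borel subset of space-time.\\
{\it Keywords:} Sojourn time; macroscopic Hausdorff dimension; pixel density; logarithmic density; Wiener test; fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

The long time behaviour of a random path can be described by the set of times that it spends in a prescribed region. Classical integral tests decide whether this set is bounded, and results such as those of Uchiyama \cite{U} decide whether it has positive upper density. The large scale dimensions of Barlow and Taylor \cite{BT1,BT2} measure the sets that lie in between.

Seuret and Yang \cite{SY} computed these dimensions for $E_\gamma=\{t:|B_t|\le t^\gamma\}$ when $B$ is a linear Brownian motion. Nourdin, Peccati and Seuret \cite{NPS} treated a real fractional Brownian motion (FBM) of index $H$. For $0\le\gamma<H$, they found that $E_\gamma$ has pixel and logarithmic densities $\gamma+1-H$, and that $E_\gamma$ and each level set have macroscopic Hausdorff dimension $1-H$. Daw \cite{D} obtained the last result for all levels at once, and Daw and Kerchev \cite{DK} studied the Rosenblatt process. At the other extreme, Khoshnevisan, Kim and Xiao \cite{KKX} showed that the Brownian peaks $\{t:B_t\ge c\sqrt{2t\log\log t}\}$ have dimension $1$ for $0<c\le1$. Each of these results concerns one particular family of regions.

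Here we remove every assumption on the region. For an FBM in $\R^d$ and a Borel set $G\subset[1,\infty)\times\R^d$, we give deterministic formulas for the three dimensions of
\[
E(G)=\{t\ge1:(t,B_t)\in G\},
\]
and we decide when $E(G)$ is bounded. The three theorems of \cite{NPS} are special cases. The formulas also resolve the jump of $\Dim E_\gamma$ at $\gamma=H$: for $d=1$ and $a\ge1$, the boundary $t^H(\log t)^{-a}$ gives the dimension $1-H+H/a$. Another consequence is that, for $d=1$ and every nonempty Borel set $A\subset\R$,
\[
\Dim\{t:B_t\in A\}=1-H+H\,\Dim A\qquad\text{a.s.}
\]
This is a large scale counterpart of a formula of Hawkes \cite{H}.

Several ideas come from earlier work. The use of thermal capacity \cite{W} to measure sets of times follows the small scale results of Khoshnevisan and Xiao \cite{KX} for Brownian motion. Energy methods for the macroscopic dimension were developed by Daw and Seuret \cite{DS}, and we use the zero--one law as in \cite{NPS}. Our boundedness criterion is a Wiener test, in the spirit of \cite{EG} for the heat equation. Removing a transient set before taking expectations is a device from the study of path integrals of Markov processes \cite{Ba,BDK}. The boxes with which we treat the zone $|x|\gg t^H$ are a space-time version of the admissible balls of Gaussian harmonic analysis \cite{MM}.

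Constants $c,C>0$ may change from line to line. They depend on $d$, $H$ and the parameters fixed in the argument at hand. We write $\asymp$ for two-sided bounds and $|\mu|$ for the total mass of a measure $\mu$.

\section{Assumptions and main results}

\subsection{Densities and dimensions}

For $E\subset[1,\infty)$, let $\mathrm{pix}(E)$ be the set of integers at distance at most $1$ from $E$. With $\log_2^+=\max(\log_2,0)$, put
\[
\Dlog E=\limsup_{n\to\infty}\frac{\log^+_2\Leb(E\cap[1,2^n])}n,\qquad
\Dpix E=\limsup_{n\to\infty}\frac{\log^+_2\#\,\mathrm{pix}(E\cap[1,2^n])}n .
\]
One has $\Dlog E=\inf\{\beta>0:\int_Et^{-\beta}dt<\infty\}\le\Dpix E$.

In $\R^d$, let $\sS_0=[-1,1)^d$ and $\sS_n=[-2^n,2^n)^d\setminus[-2^{n-1},2^{n-1})^d$. Let $\nu^n_\rho(A)$ be the infimum of $\sum_i(s_i/2^n)^\rho$ over the coverings of $A\cap\sS_n$ by cubes of sides $s_i\ge1$. The \emph{macroscopic Hausdorff dimension} of $A$ is
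\[
\Dim A=\inf\Big\{\rho>0:\sum_n\nu^n_\rho(A)<\infty\Big\}\in[0,d].
\]
For sets of times we take $d=1$ in this definition.

\subsection{Fractional Brownian motion}\label{s:fbm}

Fix $d\ge1$ and $H\in(0,1)$, and put $\alpha=\min(H,1-H)$. The coordinates of $B$ are independent FBMs of index $H$. Let $g_v$ be the centered Gaussian density on $\R^d$ with covariance $v\,\mathrm{Id}$, and let $g=g_1$. We use three standard facts.

First, $X_u=2^{-Hu}B_{2^u}$ is stationary and $X_u$ has density $g$. The correlation function $r(u)=\frac12(2^{Hu}+2^{-Hu}-|2^{u/2}-2^{-u/2}|^{2H})$ of its coordinates satisfies
\begin{equation}\label{r}
1-r(u)\asymp\min(1,|u|)^{2H},\qquad 0<r(u)\le C2^{-\alpha|u|}.
\end{equation}
We write $\widetilde G$ for the image of $G$ under $(t,x)\mapsto(\log_2t,t^{-H}x)$. Thus $2^u\in E(G)$ if and only if $(u,X_u)\in\widetilde G$.

Second, the tail $\sigma$-field of $B$ at infinity is trivial, by time inversion and Blumenthal's law (see \cite[Section 5.3]{NPS}).

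Third, a two-sided FBM $Z$ is a moving average of a two-sided Brownian motion $W$ \cite{MVN}. For $s>t$,
\begin{equation}\label{mvn}
\begin{gathered}
Z_s-Z_t=D_t(s)+c_H\int_t^s(s-v)^{H-1/2}dW_v,\\
D_t(s)=c_H\int_{-\infty}^t\big((s-v)^{H-1/2}-(t-v)^{H-1/2}\big)dW_v .
\end{gathered}
\end{equation}
The last term of the first line has density $g_{\kappa(s-t)^{2H}}$, where $\kappa=c_H^2/(2H)$.

\subsection{Capacity and boxes}

Let $k(t,x)=g_{|t|^{2H}}(x)$. Its Fourier transform $\hat k(\tau,\xi)=\int_\R e^{i\tau t-|t|^{2H}|\xi|^2/2}dt$ is positive for $\xi\neq0$. The \emph{energy} of a finite measure on $\R\times\R^d$ is
\[
\En(\mu)=(2\pi)^{-d-1}\int|\hat\mu(\tau,\xi)|^2\,\hat k(\tau,\xi)\,d\tau\,d\xi .
\]
It equals $\iint k(z-z')\,d\mu\,d\mu$ when $\mu$ has a bounded density with compact support. The \emph{capacity} $\Cp(A)$ is the supremum of $1/\En(\mu)$ over the probability measures with compact support in $A$, and $\Cp(\emptyset)=0$.

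A \emph{box} of size $\ell_Q=2^{-j}$, $j\in\Z$, is a set $Q=I_Q\times J_Q$, where $I_Q$ is a half-open dyadic interval of length $2^{-j}$ and $J_Q$ is a half-open dyadic cube of side $2^{-\lfloor jH\rfloor}\in[\ell_Q^H,2\ell_Q^H)$. Two boxes are nested or disjoint. Let $(u_Q,y_Q)$ be the lowest corner of $Q$, and put $n_Q=\lfloor u_Q\rfloor$ and $g_Q=g(y_Q)$. We call $Q$ \emph{admissible} if $u_Q\ge0$, $\ell_Q\le1$ and $|y|\le\ell_Q^{-H}$ on $J_Q$. We use three kinds of admissible boxes.
\begin{itemize}
\item A \emph{cell} is a maximal admissible box.
\item A \emph{pixel} is maximal among the admissible boxes with $\ell_Q\le2^{-n_Q}$.
\item A \emph{block} is an admissible box that contains a pixel.
\end{itemize}
The cells partition $[0,\infty)\times\R^d$, and each cell is a finite union of pixels of equal size. In the original coordinates, a pixel in the zone $|x|\le Ct^H$ has diameter of order one. For admissible $Q$, set
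\[
p_G(Q)=g_Q\Cp(\widetilde G\cap Q).
\]
A Borel set $G$ is \emph{thin} if $\sum_{Q\text{ cell}}p_G(Q)<\infty$.

\subsection{Our results}

In the first two theorems, $G$ is any Borel subset of $[1,\infty)\times\R^d$.

\begin{theorem}\label{th1}
The set $E(G)$ is a.s. bounded if $G$ is thin, and a.s. unbounded otherwise. Moreover, a.s.,
\begin{align}
\Dlog E(G)&=\inf_{F\text{ thin}}\ \limsup_{n\to\infty}\frac1n\log_2^+\int_{2^n}^{2^{n+1}}\PP\big((t,B_t)\in G\setminus F\big)\,dt,\label{dlog}\\
\Dpix E(G)&=\inf_{F\text{ thin}}\ \limsup_{n\to\infty}\frac1n\log_2^+\sum_{P\text{ pixel},\ n_P=n}p_{G\setminus F}(P).\label{dpix}
\end{align}
\end{theorem}

The infimum is needed. The region $|x|\ge2t^H\sqrt{\log\log t}$ has a bounded sojourn set, while $F=\emptyset$ gives the value $1$.

Our main result is the next one. Define the \emph{$\rho$-cost} of a block $Q$ by
\[
c_\rho(Q)=\ell_Q^{\rho}\,p_G(Q)\ \text{ if $Q$ is a pixel},\qquad c_\rho(Q)=\ell_Q^{\rho+Hd}g_Q\ \text{ otherwise}.
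\]

\begin{theorem}\label{th2}
Almost surely,
\[
\Dim E(G)=\inf\Big\{\rho>0:\ \widetilde G\text{ has a covering by blocks }Q_i\text{ with }\sum_ic_\rho(Q_i)<\infty\Big\}.
\]
\end{theorem}

Capacity enters this formula only at the pixel scale, where it accounts for the parts of $G$ that are too small to be hit. We now evaluate the formulas in three situations, with $\inf\emptyset=\infty$.

\begin{theorem}\label{th3}
Each of the following identities holds almost surely.

\noindent{\rm(i)} Let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing. Put $\psi(t)=\min(1,t^{-H}\varphi(t))$ and $q_\varphi=\inf\{q>0:\int_1^\infty\psi(t)^q\,dt/t<\infty\}$. Then
\[
\Dim\{t\ge1:|B_t|\le\varphi(t)\}=\min\big(1,(1-Hd+Hq_\varphi)_+\big).
\]
If $Hd<1$, both densities of this set equal $1+d\limsup_{t\to\infty}\log\psi(t)/\log t$.

\noindent{\rm(ii)} Let $A\subset\R^d$ be a nonempty Borel set. If $Hd\ge1$, assume that $A$ is a union of cubes $x+[0,1)^d$, $x\in\Z^d$. Then
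\[
\Dim\{t\ge1:B_t\in A\}=(1-Hd+H\,\Dim A)_+ .
\]

\noindent{\rm(iii)} Let $h:[1,\infty)\to[1,\infty)$ be nondecreasing. Then
\[
\Dim\{t\ge1:|B_t|\ge t^Hh(t)\}=\min\Big(1,\ \inf\Big\{\rho>0:\int_1^\infty h(t)^{d-2+\frac{1-\rho}H}e^{-h(t)^2/2}\frac{dt}t<\infty\Big\}\Big).
\]
\end{theorem}

For $d=1$, the choices $\varphi(t)=t^\gamma$ and $A=\{x\}$ give the results of \cite{NPS}. In (iii), if $h(t)^2=2\log\log t+2a\log\log\log t$ for large $t$, the dimension is $\min(1,(1+Hd-2Ha)_+)$.

Section \ref{s:prel} collects moment estimates, and Sections \ref{s:1}--\ref{s:3} prove the theorems. The proof of one auxiliary hitting estimate is postponed to Section \ref{s:hit}.

\section{Preliminary estimates}\label{s:prel}

On an admissible box $Q$ one has $g(y)\asymp g_Q$. On a cell one also has $\ell_Q^{-H}\asymp1+|y|$, because the parent box is not admissible. Hence, for all $n$,
\begin{equation}\label{strip}
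\sum_{Q\text{ cell},\ n_Q=n}\ell_Q^{Hd}g_Q\le C\int(1+|y|)^{1/H}g(y)\,dy<\infty .
\end{equation}
We call $[n,n+1)\times\R^d$ the $n$th \emph{strip}.

\subsection{Energies}

For $\sigma\ge1$, let $k_\sigma(t,x)=g_{\sigma|t|^{2H}}(x)$, and let $\En_\sigma$ be the energy defined by $\hat k_\sigma(\tau,\xi)=\hat k(\tau,\sqrt\sigma\xi)$. The symmetric stable density of index $2H$ is comparable to $(1+|\tau|)^{-1-2H}$ \cite{BG}. By scaling,
\begin{equation}\label{khat}
\hat k(\tau,\xi)\asymp\frac{|\xi|^2}{(|\tau|+|\xi|^{1/H})^{1+2H}},\qquad\text{and so}\qquad\En_\sigma\le C\sigma\En .
\end{equation}
Mutual energies $\En_\sigma(\mu,\nu)$ satisfy the Cauchy--Schwarz inequality. By Fatou's lemma, $\En_\sigma$ is weakly lower semicontinuous. In particular, the capacities of the closed $\e$-neighbourhoods of a compact set $K$ decrease to $\Cp(K)$.

Let $\mu^\e$ be the convolution of $\mu$ with the uniform probability on $[0,\e]^{1+d}$. Then $\En_\sigma(\mu^\e)\le\En_\sigma(\mu)$ and $\En_\sigma(\mu^\e)\to\En_\sigma(\mu)$. Since $k_\sigma$ is continuous off $\{t=0\}$, it follows that the integral of $k_\sigma\,d\mu\,d\mu$ over pairs with distinct times is at most $\En_\sigma(\mu)$.

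For a Borel subset $A$ of a box $Q$,
\begin{equation}\label{capbox}
\Leb(A)/\ell_Q\le\Cp(A)\le C\ell_Q^{Hd}.
\end{equation}
Indeed, $\int k(t,x)dx=1$, so the uniform probability on a compact set $K\subset Q$ has energy at most $\ell_Q/\Leb(K)$. For the upper bound, rescale to $\ell_Q=1$ and use $|\hat\mu|\ge1/2$ near the origin.

\begin{lemma}\label{mix}
Let $P$ range over finitely many boxes of size $\ell$, and let $\pi_P$ be a probability of finite energy with compact support in $P$. For every finite measure $\nu$, with $z=(u,x)$ and $z'=(v,y)$,
\[
\En\Big(\sum_P\nu(P)\pi_P\Big)\le C\sum_P\nu(P)^2\En(\pi_P)+C\iint_{|u-v|\ge\ell}k_{18}(z-z')\,d\nu\,d\nu .
\]
\end{lemma}

\begin{proof}
Passing to $\pi_P^\e$, we may assume that the $\pi_P$ have bounded densities. If $|u_P-u_{P'}|\ge2\ell$, the supremum of $k$ on $P-P'$ is at most $C$ times the infimum of $k_{18}$ on that set. These pairs give the second term. If $|u_P-u_{P'}|\le\ell$, then
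\[
\En(\pi_P,\pi_{P'})\le Ce^{-c|y_P-y_{P'}|^2/\ell^{2H}}\,\En(\pi_P)^{1/2}\En(\pi_{P'})^{1/2}.
\]
This is Cauchy--Schwarz when $\mathrm{dist}(J_P,J_{P'})<\ell^H$. Otherwise it follows by bounding $k$ pointwise and using $\En(\pi_P)\ge c\ell^{-Hd}$. The exponential factors have bounded sums over $P'$, so these pairs give the first term.
\end{proof}

\subsection{First moments}

An admissible box $Q$ is \emph{visited} if the graph of $X$ meets $\widetilde G\cap Q$.

\begin{proposition}\label{hit}
For every Borel set $G$ and every admissible box $Q$, $\PP(Q\text{ is visited})\le Cp_G(Q)$, where $C$ depends only on $d$ and $H$.
\end{proposition}

This is proved in Section \ref{s:hit}. By Gaussian concentration and the Borel--Cantelli lemma, a.s. for all large $n$, we have $|X|\le n$ on $[n,n+1]$, and $X$ oscillates by at most $n2^{-nH}$ on each dyadic subinterval of length $2^{-n}$. Therefore, a.s.,
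\begin{equation}\label{size}
\text{every visited block with $n_Q$ large has }\ell_Q\ge2^{-n_Q},
\end{equation}
and at most $Cn^d$ pixels are visited above each of these subintervals. The map $u\mapsto2^u$ sends the subintervals to intervals of length $\asymp1$. Hence, a.s.,
\begin{equation}\label{pixsum}
\Dpix E(G)=\inf\Big\{\beta>0:\sum_{P\text{ visited pixel}}2^{-\beta n_P}<\infty\Big\}.
\end{equation}

\subsection{Second moments}\label{s:second}

Let $\mu$ have a bounded density $f$ with compact support in $[0,\infty)\times\R^d$. Put
\[
\Lambda(du)=\frac{f(u,X_u)}{g(X_u)}\,du,\qquad\text{so that}\quad\E|\Lambda|=|\mu| .
\]
We write $\Lambda_R$ for the measure obtained in the same way from the restriction $\mu|_R$. Let $\delta=\min(1,|u-v|)$, and for a kernel $w(u,v)$ let $\|\Lambda\|_w^2=\iint w\,d\Lambda\,d\Lambda$.

\begin{lemma}\label{second}
{\rm(a)} If $R$ is a Borel subset of a cell $Q$, then $\E|\Lambda_R|^2\le C\En(\mu|_R)/g_Q$.

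{\rm(b)} Fix $\rho\ge0$ and $L\ge1$. Let $w$ be positive semidefinite with $0\le w\le L\delta^{-\rho}$. Assume that $|\mu|=1$ and
\begin{equation}\label{hyp}
\En(\mu|_Q)\le L\,\ell_Q^\rho\,g_Q\,\mu(Q)\quad\text{for every cell }Q.
\end{equation}
Then $\E\|\Lambda\|_w^2\le C+C\sum_{Q\text{ cell}}\E\|\Lambda_Q\|_w^2$ and $\PP(|\Lambda|\ge1/2)\ge c$.
\end{lemma}

\begin{proof}
Write $z=(u,x)$, $z'=(v,y)$ and $r=r(u-v)$. Then $\E\|\Lambda\|^2_w=\iint wM\,d\mu\,d\mu$, where
\[
M(z,z')=\frac{g_{1-r^2}(y-rx)}{g(y)}=(1-r^2)^{-d/2}\exp\frac{2r\,x\cdot y-r^2(|x|^2+|y|^2)}{2(1-r^2)} .
\]
By symmetry we only consider $|x|\le|y|$. Then $|y-rx|\ge(1-r)|y|$, and so $|y-x|\le|y-rx|+(1-r)|x|\le2|y-rx|$. With \eqref{r}, this gives
\begin{equation}\label{M}
M(z,z')\le\frac{C}{g(y)\delta^{Hd}}\exp\Big(-c\frac{|x-y|^2}{\delta^{2H}}-c\,\delta^{2H}|y|^2\Big).
\end{equation}
Inside a cell $Q$, we get $M\le Ck_\sigma(z-z')/g_Q$ for a fixed $\sigma$. So (a) follows from \eqref{khat}.

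For (b), combine \eqref{hyp} with $\mu(Q)^2\le\Cp(Q)\En(\mu|_Q)$ to get
\begin{equation}\label{mass}
\mu(Q)\le C\ell_Q^{\rho+Hd}g_Q\quad\text{for every cell }Q.
\end{equation}
Let $\ell$ and $\ell'$ be the sizes of the cells of $z$ and $z'$, and let $m(z,z')=\max(|u-v|/\ell',\,|x-y|/\ell'^H)$. If $m\le2^j$ with $j\geq0$, then $|x|\le|y|\le|x|+2^j$, so $c2^{-j/H}\ell\le\ell'\le C\ell$. By comparing volumes, each cell is joined to at most $C2^{Cj}$ cells by such pairs. We distinguish three kinds of pairs.

\emph{Pairs with $m\le1$.} Each cell is joined to boundedly many cells. Since $w$ is nonnegative and positive semidefinite, these pairs contribute at most $C\sum_Q\E\|\Lambda_Q\|^2_w$.

\emph{Pairs with $|u-v|>C_0(1+|y|)$.} For a large constant $C_0$, \eqref{r} gives $r\le1/2$ and $r|y|^2\le1$. Thus $wM\le C$, and these pairs contribute at most $C$.

\emph{The other pairs.} Put $a=(\delta/\ell')^H$ and $b=|x-y|/\ell'^H$. As $m>1$, we have $\max(a,b)\ge1$. As $a\asymp\delta^H(1+|y|)$, \eqref{M} yields
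\[
\ell'^{\,\rho+Hd}g(y)\,wM\le Ca^{-d-\rho/H}e^{-cb^2/a^2-ca^2}\le Ce^{-c(a+b)} .
\]
If $|u-v|\le1$, then $|u-v|/\ell'=a^{1/H}$. Otherwise $a=\ell'^{-H}$ and $|u-v|\le Ca$. In both cases $m\le C(a+b)^{1+1/H}$. For fixed $z$, \eqref{mass} now bounds the integral in $z'$ by $C\sum_j2^{Cj}\exp(-c2^{cj})\le C$.

This proves the first claim. Take $w=1$ and $\rho=0$ in it. By (a) and \eqref{hyp}, $\E|\Lambda|^2\le C$, and the Paley--Zygmund inequality gives the second claim.
\end{proof}

All our lower bounds use this lemma through the following three steps.

\emph{Normalization.} We construct a measure $\mu_Q$ on each cell, satisfying \eqref{hyp}, with $\sum_Q|\mu_Q|=\infty$. By \eqref{mass} and \eqref{strip}, each strip has finite mass. Given $n_0$, we can thus keep finitely many cells with $n_Q\ge n_0$ and multiply by a factor at most $1$ to obtain a probability $\mu$. It still satisfies \eqref{hyp}.

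\emph{Smoothing.} The measure $\mu$ will be carried by compact sets $K_R\subset\widetilde G\cap R$, where $R$ ranges over finitely many cells or finitely many pixels. For small $\e$ we have $\mu^\e|_R=(\mu|_R)^\e$. So masses of unions of these boxes are unchanged, their energies do not increase, and we may define $\Lambda$ from $\mu^\e$. If the graph of $X$ misses $K_R$, it misses a neighbourhood of $K_R$. Hence, with probability tending to $1$ as $\e\to0$, every $R$ with $\Lambda_R\ne0$ is visited.

\emph{Zero--one law.} We show that the tail beyond $n_0$ of a certain series exceeds $c$ with probability at least $c$, uniformly in $n_0$. The series then diverges with positive probability. Its divergence is a tail event, so it diverges a.s.

\section{Proof of Theorem \ref{th1}: values of $\Dpix E(G)$ and $\Dlog E(G)$}\label{s:1}

\subsection{Boundedness}

If $G$ is thin, then by Proposition \ref{hit} only finitely many cells are visited, a.s. If $G$ is not thin, choose $\mu_Q$ with compact support in $\widetilde G\cap Q$ such that $|\mu_Q|=p_G(Q)$ and $\En(\mu_Q)\le2g_Q|\mu_Q|$. After normalization and smoothing, Lemma \ref{second} shows that some cell with $n_Q\ge n_0$ is visited with probability at least $c$. So $E(G)$ is a.s. unbounded.

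\subsection{Upper bounds}

If $F$ is thin, then $E(G)$ and $E(G\setminus F)$ differ by a bounded set. If $\beta$ exceeds the upper limit in \eqref{dlog}, then $\int_{E(G\setminus F)}t^{-\beta}dt$ has finite mean. If $\beta$ exceeds the upper limit in \eqref{dpix}, then the series in \eqref{pixsum} for $G\setminus F$ has finite mean, by Proposition \ref{hit}. Both upper bounds follow.

\subsection{Lower bounds}

For a pixel $P$, set $a_P=2^{n_P}\Leb(\widetilde G\cap P)$ when proving \eqref{dlog}, and $a_P=\Cp(\widetilde G\cap P)$ when proving \eqref{dpix}. If $a_P>0$, choose a probability $\pi_P$ on a compact set $K_P\subset\widetilde G\cap P$ with $\En(\pi_P)\le2/a_P$. In the first case we take $\pi_P$ uniform, with $\Leb(K_P)\ge\frac12\Leb(\widetilde G\cap P)$.

Let $\beta>0$ be smaller than the right-hand side of the formula considered. For a cell $Q$ with $n_Q=n$, and $\nu$ with compact support in $\widetilde G\cap Q$, put
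\[
\mathcal N(\nu)=\En(\nu)+2^{n\beta}\sum_{P\subset Q}\frac{\nu(P)^2}{a_P},\qquad\theta_Q=\sup_\nu\big(2|\nu|-\mathcal N(\nu)\big)\le\Cp(Q),
\]
with $0/0=0$. Optimizing over multiples of $\nu$ gives a sequence with $\mathcal N(\nu_j)=|\nu_j|\le\theta_Q$ and $|\nu_j|\to\theta_Q$.

We claim that $\sum_Qg_Q\theta_Q=\infty$. Along a subsequence, the family of pixels $P\subset Q$ with $2^{n\beta}\nu_j(P)<a_P/2$ does not depend on $j$. Define $F$ by letting $\widetilde F\cap Q$ be the part of $\widetilde G$ in these pixels. Let $\nu$ have finite energy and compact support in $\widetilde F\cap Q$. For $s>0$,
\[
\theta_Q\ge2|\nu_j+s\nu|-\mathcal N(\nu_j+s\nu)\ge|\nu_j|+s|\nu|-2s\big(\theta_Q\En(\nu)\big)^{1/2}-s^2\mathcal N(\nu).
\]
Let $j\to\infty$ and then $s\to0$. We get $|\nu|^2\le4\theta_Q\En(\nu)$, so $\Cp(\widetilde F\cap Q)\le4\theta_Q$. The remaining pixels of $Q$ satisfy $\sum a_P\le2^{1+n\beta}\theta_Q$. If $\sum g_Q\theta_Q$ were finite, $F$ would be thin, and the integral in \eqref{dlog} or the sum in \eqref{dpix} would be $O(2^{n\beta})$. This contradicts the choice of $\beta$.

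In each cell, choose $\nu$ with $\mathcal N(\nu)=|\nu|\ge\theta_Q/2$ and let $\mu_Q=g_Q\sum_P\nu(P)\pi_P$. Lemma \ref{mix} and \eqref{khat} give $\En(\mu_Q)\le Cg_Q^2\mathcal N(\nu)=Cg_Q|\mu_Q|$. Normalization produces a probability $\mu$ beyond $n_0$ which satisfies \eqref{hyp} with $\rho=0$, and
\begin{equation}\label{l2}
\sum_P2^{\beta n_P}\frac{\mu(P)^2}{g_Pa_P}\le C .
\end{equation}

For \eqref{dlog}, no smoothing is needed. The density $\lambda(u)$ of $\Lambda$ vanishes unless $u\ge n_0$ and $2^u\in E(G)$. By Cauchy--Schwarz,
\[
|\Lambda|^2\le\int_{u\ge n_0,\ 2^u\in E(G)}2^{(1-\beta)u}du\ \cdot\int2^{(\beta-1)u}\lambda(u)^2du .
\]
For \eqref{dpix}, we smooth $\mu$ and write
\[
|\Lambda|^2\le\sum_{P:\Lambda_P\ne0}2^{-\beta n_P}\ \cdot\sum_P2^{\beta n_P}|\Lambda_P|^2 .
\]
In both cases the second factor has mean at most $C$, by \eqref{l2} and, in the second case, Lemma \ref{second}(a). Since $\PP(|\Lambda|\ge1/2)\ge c$, Markov's inequality shows that the first factor exceeds $c$ with probability at least $c$. Hence $\int_{E(G)}t^{-\beta}dt$, respectively the series in \eqref{pixsum}, diverges a.s. The density is therefore at least $\beta$.\qed

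\section{Proof of Theorem \ref{th2}: value of $\Dim E(G)$}\label{s:2}

Let $\mathcal D$ be the family of dyadic intervals $I$ such that $I\subset[n,n+1)$ and $|I|\ge2^{-n}$ for some $n\ge0$. The map $\log_2$ has derivative $\asymp2^{-n}$ on $[2^n,2^{n+1})$. So, for $\rho>0$, the series $\sum_n\nu^n_\rho(E(G))$ converges if and only if $\log_2E(G)$ has a covering by intervals of $\mathcal D$ with $\sum|I|^\rho<\infty$.

\subsection{Upper bound}

Let $(Q_i)$ be a covering of $\widetilde G$ of finite $\rho$-cost. The intervals $I_{Q_i}$ of the visited blocks cover $\log_2E(G)$. By \eqref{size}, they belong to $\mathcal D$ outside a bounded set. By Proposition \ref{hit} and \eqref{capbox},
\[
\E\sum_{Q_i\text{ visited}}\ell_{Q_i}^\rho\le C\sum_ic_\rho(Q_i)<\infty .
\]
Thus $\Dim E(G)\le\rho$ a.s.

\subsection{Lower bound}\label{s:frost}

Let $0<\rho<\rho'$, and assume that every covering of $\widetilde G$ has infinite $\rho'$-cost. We begin with Frostman's construction. Put $m(P)=c_{\rho'}(P)$ for pixels. For the other blocks, define recursively
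\[
m(R)=\min\Big(c_{\rho'}(R),\sum_{R'\text{ child of }R}m(R')\Big).
\]
Then $m(R)$ is the cost of some covering of $R$, so $\sum_{Q\text{ cell}}m(Q)=\infty$. Give each cell $Q$ the mass $m(Q)$, and split the mass of each block among its children in proportion to $m$, down to the pixels. Each block $R$ receives at most $m(R)\le c_{\rho'}(R)$. Spread the mass of each pixel $P$ according to a probability $\pi_P$ with compact support in $\widetilde G\cap P$ and $\En(\pi_P)\le2/\Cp(\widetilde G\cap P)$. This defines $\mu_Q$.

We claim that, for $I\in\mathcal D$ or $I=I_Q$, the restriction $\nu$ of $\mu_Q$ to $I\times\R^d$ satisfies
\begin{equation}\label{frost}
\En(\nu)\le C|I|^{\rho'}g_Q|\nu| .
\end{equation}
We may assume $I\subset I_Q$. Apply Lemma \ref{mix} to the pixels of $Q$, which have a common size $\ell\le|I|$. As $\nu(P)\En(\pi_P)\le2\ell^{\rho'}g_P$, the first term is at most $C\ell^{\rho'}g_Q|\nu|$. For the second, fix $z$ and a power of two $s\in[\ell,|I|]$. Boxes of size $s$ have $\nu$-mass at most $Cs^{\rho'+Hd}g_Q$. For $s\le|u-v|<2s$, we have $k_{18}(z-z')\le Cs^{-Hd}e^{-c|x-y|^2/s^{2H}}$. So these $z'$ contribute at most $Cs^{\rho'}g_Q$, and summing over $s$ proves \eqref{frost}.

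In particular \eqref{hyp} holds. We normalize and smooth, which preserves \eqref{frost}, and apply Lemma \ref{second} with
\[
w(u,v)=\sum_{I\in\mathcal D}|I|^{-\rho}\mathbf 1_I(u)\mathbf 1_I(v)\le C\delta^{-\rho}.
\]
By Lemma \ref{second}(a) and \eqref{frost},
\[
\E\|\Lambda_Q\|_w^2\le C\sum_{I\in\mathcal D}|I|^{\rho'-\rho}\mu\big(Q\cap(I\times\R^d)\big)\le C\mu(Q).
\]
So $\E\|\Lambda\|_w^2\le C$. For small $\e$, there is thus an event of probability at least $c$ on which $|\Lambda|\ge1/2$, $\|\Lambda\|_w^2\le C$, and every pixel with $\Lambda_P\ne0$ is visited.

On this event, let $(I_i)\subset\mathcal D$ be distinct intervals covering $[n_0,\infty)\cap\log_2E(G)$. The time interval of a pixel lies in a minimal interval of $\mathcal D$. Hence $\bigcup I_i$ carries $\Lambda$, and
\[
\frac14\le\Big(\sum_i\Lambda(I_i)\Big)^2\le\sum_i|I_i|^\rho\cdot\sum_i|I_i|^{-\rho}\Lambda(I_i)^2\le C\sum_i|I_i|^\rho .
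\]
The constants do not depend on $n_0$. By the zero--one law, $\sum_n\nu_\rho^n(E(G))=\infty$ a.s., so $\Dim E(G)\ge\rho$.\qed

\section{Proof of Theorem \ref{th3}}\label{s:3}

For lower bounds, we use the following consequence of Theorem \ref{th2}. If $\widetilde G$ carries a measure $m$ of infinite mass such that
\begin{equation}\label{mdp}
m(Q)\le Cc_\rho(Q)\quad\text{for every block }Q,
\end{equation}
then $\Dim E(G)\ge\rho$ a.s. By \eqref{capbox}, the inequality in \eqref{mdp} holds if $m$ has density at most $C\ell_Q^{\rho-1}g_Q$ on $Q$. By \eqref{strip}, we may ignore finitely many strips in all the arguments. In (i) and (ii), we write $\rho=1-Hd+Hq$ and only consider $q$ for which $\rho>0$.

\subsection{Moving boundaries}

Let $\psi_n=\psi(2^n)\ge c2^{-nH}$. On $[2^n,2^{n+1}]$ we have $\psi_n/2\le\psi\le2\psi_{n+1}$. So the integral defining $q_\varphi$ converges if and only if $\sum\psi_n^q$ does.

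Let $q>q_\varphi$. Then $\psi_n\to0$. For large $n$, the part of $\widetilde G$ in the $n$th strip is covered by $C/\ell$ blocks of size $\ell\ge2^{-n}$, with $\ell^H\asymp\psi_{n+1}$. Their cost is at most $C\psi_{n+1}^q$, which gives the upper bound.

Now let $0\le q<d$ and $\sum\psi_n^q=\infty$. Let $m$ have density $\psi_n^{q-d}$ on $T_n=[n,n+1)\times\{|y|\le\psi_n/2\}$. Its mass is infinite. For a block of size $\ell$ in the $n$th strip,
\[
m(Q)\le C\ell\min(\ell^H,\psi_n)^d\psi_n^{q-d}\le C\ell^{1+Hq}=C\ell^{\rho+Hd}.
\]
The density is at most $C2^{n(1-\rho)}$, which takes care of the pixels. So \eqref{mdp} holds, and the lower bound follows.

We turn to the densities, with $Hd<1$. For $F=\emptyset$, \eqref{capbox} bounds the sum in \eqref{dpix} by $C2^n\psi_{n+1}^d$. Conversely, $k(t,x)\le C|t|^{-Hd}$, so the uniform probabilities $m_n$ on $T_n$ have bounded energies. Thus $m_n(\widetilde F\cap Q)^2\le Cp_F(Q)$ for each of the boundedly many cells meeting $T_n$. If $F$ is thin, then $m_n(\widetilde F)\to0$, and the integral in \eqref{dlog} is eventually at least $c2^n\psi_n^d$. This proves (i).

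\subsection{Inverse images}

Here $\widetilde G$ is the union of the curves $u\mapsto(u,2^{-Hu}x)$, $x\in A$.

Let $q>\Dim A$. Cover each $A\cap\sS_j$ by cubes of sides $s\in[1,2^{j+1}]$, in such a way that the sum of all the $(s/2^j)^q$ is finite. Fix one cube and one strip $n$, and put $\lambda=2^{j-nH}$. On the curves issued from the part of the cube in $\sS_j$, we have $1+|y|\asymp1+\lambda$ in this strip. They are covered there by $C(1+\lambda)^d/\ell$ boxes of size $\ell\in[2^{-n},1]$, with $\ell^H\asymp\min(1,s2^{-nH})$. Each of these boxes is a block, or a union of at most $C(1+\lambda)^C$ smaller cells. The total cost is at most
\[
C(1+\lambda)^Ce^{-c\lambda^2}\ell^{Hq}\le C(1+\lambda)^Ce^{-c\lambda^2}\lambda^q\,(s/2^j)^q .
\]
Its sum over $n$ is at most $C(s/2^j)^q$, which gives the upper bound.

Let $0<q<\Dim A$. Apply the construction of Section \ref{s:frost} to the dyadic cubes of sides $s\ge1$ in $\sS_j$ that meet $A$. It gives a measure $\pi_j$ on $A\cap\sS_j$, of mass at least $\nu_q^j(A)$, which puts mass at most $(s/2^j)^q$ on each such cube. Within a unit cube, we spread the mass uniformly if $Hd\ge1$, and put it at one point of $A$ if $Hd<1$. In the strip $n=\lceil j/H\rceil$, let $m$ be the image of $du\otimes\pi_j$ under $(u,x)\mapsto(u,2^{-Hu}x)$. Then $m$ has infinite mass and lives on $\{|y|\le C\}$.

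The points $x\in\sS_j$ whose curves meet a block $Q$ of size $\ell$ in this strip lie in a ball of radius $C2^j\ell^H$. So $m(Q)\le C\tau\ell^{Hq}$, where $\tau\le\ell$ is the longest time spent in $Q$ by one curve. This proves \eqref{mdp} except for pixels. If $Hd\ge1$, then $m$ has density at most $C2^{j(d-q)}\le C2^{n(1-\rho)}$, which suffices. If $Hd<1$, the bound $k\le C|t|^{-Hd}$ shows that an arc of duration $\tau$ has capacity at least $c\tau^{Hd}$. Hence $\tau\le C\ell^{1-Hd}\Cp(\widetilde G\cap Q)$, which again gives \eqref{mdp}.

Finally, if $Hd<1$, the same bounds hold with $q=0$ for the measure $du$ on a single curve, $u\ge0$. This covers the case $\Dim A=0$ and proves (ii).

\subsection{Peaks}

Fix $\rho\in(0,1)$ and let $m=(1+|y|)^{(1-\rho)/H}g(y)\,du\,dy$. Its restriction to $\widetilde G$ satisfies \eqref{mdp}, and $c_\rho(Q)\le Cm(Q)$ for every cell. For $a\ge1$, the masses of $\{|y|\ge a\}$ and $\{|y|\ge a-C/a\}$ in one strip are both comparable to $f(a)=a^{d-2+(1-\rho)/H}e^{-a^2/2}$. In particular, $f$ is comparable to a nonincreasing function.

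If the integral in (iii) diverges, then $m(\widetilde G)=\infty$, so the dimension is at least $\rho$. If it converges, then $\sum_nf(h(2^n))<\infty$. The cells of the $n$th strip that meet $\widetilde G$ lie in $\{|y|\ge h(2^n)-C/h(2^n)\}$. So they form a covering of finite cost, and the dimension is at most $\rho$.\qed

\section{Proof of Proposition \ref{hit}}\label{s:hit}

For Brownian motion, capacity bounds of this kind are classical and come from the Markov property. The upper bounds for FBM in \cite{HE} involve Hausdorff measures, which is not enough for Theorem \ref{th1}, so we include a proof. For a set $K\subset\R\times\R^d$ and a path $Z$, put
\[
V(K,Z)=\Leb\{a\in\R^d:\ \text{the graph of }a+Z\text{ meets }K\}.
\]
When $Z$ is a two-sided FBM, $\E V(K,Z)$ is invariant under translations and time reflection of $K$.

\begin{lemma}\label{sausage}
If $Z$ is a two-sided FBM and $K$ is compact, then $\E V(K,Z)\le C\Cp(K)$.
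\end{lemma}

\subsection{Reduction to Lemma \ref{sausage}}

Let $\Phi(t,x)=(\theta(t),a(t)x+h(t))$ be a continuous map on an open rectangle containing a compact set $K$, with $\theta$ of class $C^1$ and $\theta',a\in[1/L,L]$. Assume that its second component varies by at most $L(|x-x'|+|t-t'|^H)$ between $(t,x)$ and $(t',x')$. Then
\begin{equation}\label{map}
\Cp(\Phi K)\le C_L\Cp(K).
\end{equation}
Indeed, $k(z-z')\le C_Lk_\sigma(\Phi z-\Phi z')$ for some $\sigma=\sigma(L)$. For $\mu$ on $\Phi K$, the pull-back of $\mu^\e$ thus has energy at most $C_L\En(\mu)$, by \eqref{khat}. Now let $\e\to0$.

By Choquet's capacitability theorem, it suffices to bound the probability $p$ that the graph of $X$ meets a compact set $K\subset Q$. By stationarity we take $u_Q=0$. Write $\ell=\ell_Q$ and
\[
\Phi(u,y)=\big(2^u-1,\ 2^{Hu}(y-r(u)y_Q)\big).
\]
For a coordinate $X^1$ of $X$, we have $2-2r(u)=\|X^1_u-X^1_0\|_2^2$. The triangle inequality gives $|r(u)-r(u')|\le C\ell^H|u-u'|^H$ for $|u|,|u'|\le2\ell$. As $|y_Q|\le\ell^{-H}$, \eqref{map} applies with $L\le C$, and $\Phi K\subset[0,\ell]\times\{|x|\le C\ell^H\}$.

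Let $Z_s=B_{1+s}-B_1$. The Cameron--Martin formula for the shift of $X$ by $r(\cdot)y_Q$ gives
\[
p=e^{-|y_Q|^2/2}\,\E\big[e^{-y_Q\cdot B_1};\ \text{the graph of }B_1+Z\text{ meets }\Phi K\big].
\]
On this event, $|y_Q\cdot B_1|\le C+S$, where $S=\ell^{-H}\sup_{[0,\ell]}|Z|$. By \eqref{mvn} and time reversal, the conditional density of $B_1$ given $(Z_s)_{s\ge0}$ is bounded by a constant. Hence
\begin{equation}\label{weighted}
p\le Cg_Q\,\E\big[e^SV(\Phi K,Z)\big].
\end{equation}

Cut $[0,\ell]$ into $2^j$ equal intervals. Let $\mathcal Z_j$ consist of the increments of the coordinates of $Z$ on these intervals, taken with both signs and normalized to variance one. By chaining, $S\le A\sum_{j\ge0}\omega_j\max\mathcal Z_j$, where $A$ is a constant and $(\omega_j)$ is the probability vector proportional to $(2^{-jH})$. Let $Y_j$ be the average of $e^{A\zeta}$ over $\zeta\in\mathcal Z_j$. Then $A\max\mathcal Z_j\le\log(d2^{j+1})+\log Y_j$, and Jensen's inequality gives $e^S\le C\sum_j\omega_jY_j$.

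For each $\zeta$, the function $h(s)=A\,\E[\zeta Z_s]$ is $H$-H\"older with constant $A$. By the Cameron--Martin formula, Lemma \ref{sausage} and \eqref{map},
\[
\E\big[e^{A\zeta}V(\Phi K,Z)\big]=e^{A^2/2}\,\E V(\Phi K,Z+h)\le C\Cp(K).
\]
With \eqref{weighted}, this proves Proposition \ref{hit}.

\subsection{Proof of Lemma \ref{sausage}}

Fix a finite set $T\subset\R$. Consider measures $\mu=\sum_{t\in T}\delta_t\otimes f_t\,dx$, where the $f_t\ge0$ are in $L^2$ and have bounded support. With $g_0*f=f$, Plancherel's formula gives
\[
\En(\mu)=\int U\,d\mu\ge\sum_t\|f_t\|_2^2,\qquad U(t,x)=\sum_{s\in T}g_{|s-t|^{2H}}*f_s(x).
\]
Let $U^+$ and $U^-$ be the parts of the last sum with $s\ge t$ and $s\le t$. Fix an integer $N\ge d+3$ with $2HN>1+2H$, and put
\[
U^*(t,x)=\int_{s\ne t}|s-t|^{-Hd}\Big(1+\frac{|x-y|}{|s-t|^H}\Big)^{-N}\mu(ds,dy).
\]

\begin{lemma}\label{key}
For $\lambda\ge1$, the set $A^+=\{z\in T\times\R^d:U^+(z)\ge\frac12,\ U^*(z)\le\lambda\}$ satisfies $\E V(A^+,Z)\le C_\lambda(|\mu|+\En(\mu))$, where $C_\lambda$ does not depend on $T$ or $\mu$.
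\end{lemma}

Assume this for now. For a bounded Borel set $A\subset T\times\R^d$, let $\cp(A)$ be the supremum of $2|\mu|-\En(\mu)$, or equivalently of $|\mu|^2/\En(\mu)$, over the measures of the above form carried by $A$. Let $\Theta$ be the best constant in $\E V(A,Z)\le\Theta\cp(A)$ for all such $A$. Testing with Lebesgue measure on one time section of $A$ shows that $\Theta\le\#T<\infty$.

By weak compactness in $L^2$, the first supremum is attained at some $\mu$. First variations give $|\mu|=\En(\mu)=\cp(A)$, and $U\ge1$ almost everywhere on each section of $A$. Null subsets of the sections do not affect $V$.

Since $(1+|x|)^{-N}\le C\sum_{j\ge0}8^{-j}g_{4^j}(x)$, \eqref{khat} shows that, for $\nu$ of the above form,
\[
\int U^*d\nu\le C\sum_j8^{-j}\En_{4^j}(\mu,\nu)\le C\En(\mu)^{1/2}\En(\nu)^{1/2}.
\]
Thus $\cp(A\cap\{U^*>\lambda\})\le C\lambda^{-2}\cp(A)\le\frac12\cp(A)$ for a large constant $\lambda$. Almost everywhere on the rest of $A$, we have $U^+\ge\frac12$ or $U^-\ge\frac12$. Lemma \ref{key} and its time reflection now give $\Theta\le4C_\lambda+\Theta/2$. So $\Theta\le8C_\lambda$ for every $T$.

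Apply this to the intersection of $T\times\R^d$ with the closed $\e$-neighbourhood of $K$. Let $T$ increase to the rationals, use the continuity of $Z$, and let $\e\to0$. This proves Lemma \ref{sausage}.

\subsection{Proof of Lemma \ref{key}}

We compare $U^+$ with a martingale. The difference is a sum of centered terms, one for each scale, and we show that it is rarely large. By translation, we assume $T\subset(0,\infty)$.

\smallskip\noindent\emph{Step 1: the martingale.} Set
\[
F(t,x)=\int_{s>t}g_{\kappa(s-t)^{2H}}\big(y-x-D_t(s)\big)\,\mu(ds,dy),\qquad\bar F(t,x)=\E F(t,x).
\]
By \eqref{mvn}, $U^+(t,x)=f_t(x)+\bar F(t,x)$. Let $\mathcal F_t$ be generated by the increments of $W$ before $t$. For $a\in\R^d$ and $t\in T$,
\[
f_t(a+Z_t)+F(t,a+Z_t)\le\E\Big[\sum_sf_s(a+Z_s)\Bigm|\mathcal F_t\Big].
\]
Apply Doob's inequality and integrate in $a$. The set of $a$ for which the left-hand side reaches $1/4$ has expected measure at most $4|\mu|$. It remains to bound $\E V(A',Z)$, where $A'$ is the random set
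\[
A'=\{z\in T\times\R^d:\ U^*(z)\le\lambda,\ |F(z)-\bar F(z)|\ge1/4\}.
\]

\smallskip\noindent\emph{Step 2: coefficients.} We now use all boxes, admissible or not. Let $\mathcal T$ be the set of smooth maps $\Psi:\R\times\R^d\to\R^d$ supported in $[4,10]\times\R^d$ whose derivatives of orders $0,\dots,N$ are bounded by $(1+|y|)^{-N}$. For a box $Q$ of size $\ell$, put
\[
b(Q)=\sup_{\Psi\in\mathcal T}\ \ell^{-Hd}\int(\mathrm{div}_y\Psi)\Big(\frac{s-u_Q}\ell,\frac{y-y_Q}{\ell^H}\Big)\mu(ds,dy).
\]
We claim that
\begin{equation}\label{b}
\sum_{Q\ni z}b(Q)\le CU^*(z),\qquad\sum_Q\ell_Q^{Hd}\,b(Q)^2\le C\En(\mu).
\end{equation}
If $z=(t,x)\in Q$, then $b(Q)$ is at most $C$ times the contribution to $U^*(z)$ of the times with $3\ell\le s-t\le10\ell$. This gives the first bound.

For the second, fix $\ell$ and rescale time by $\ell$ and space by $\ell^H$. The corners $z_Q$ then form a lattice with spacings in $[1,2)$. For $\Psi_Q\in\mathcal T$, a finite sum $\sum c_Q\Psi_Q(\cdot-z_Q)$ has Sobolev $W^{N,2}$ norm at most $C(\sum c_Q^2)^{1/2}$. Use Plancherel's formula and duality, and undo the scaling. We obtain
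\[
\sum_{\ell_Q=\ell}\ell^{Hd}b(Q)^2\le C\int|\hat\mu(\tau,\xi)|^2\frac{\ell^{1+2H}|\xi|^2}{(1+\ell|\tau|+\ell^H|\xi|)^{2N}}\,d\tau\,d\xi .
\]
As $2HN>1+2H$, the sum of the last fraction over $\ell\in2^\Z$ is at most $C|\xi|^2(|\tau|+|\xi|^{1/H})^{-1-2H}$. By \eqref{khat}, this proves \eqref{b}.

\smallskip\noindent\emph{Step 3: fluctuations.} Let $\eta$ be smooth, equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$. For a box $R$ with parent $R'$, put $\chi_R(s)=\eta((s-u_{R'})/\ell_{R'})-\eta((s-u_R)/\ell_R)$. This function is supported in $u_R+\ell_R[4,10]$, and $\sum_{R\ni(t,x)}\chi_R(s)=\mathbf 1_{s>t}$ by telescoping. For $t\in I_R$ and a smooth $\R^d$-valued function $m$ on $u_R+\ell_R[4,10]$, set
\[
\|m\|_R=\max_{0\le i\le N}\ell_R^{i-H}\sup|m^{(i)}|,\qquad
\Gamma_R(t,m)=\int\chi_R(s)\,g_{\kappa(s-t)^{2H}}\big(y-y_R-m(s)\big)\,\mu(ds,dy).
\]
Then $F(z)=\sum_{R\ni z}F_R(z)$, where $F_R(t,x)=\Gamma_R(t,x-y_R+D_t)$ and only finitely many terms are nonzero. Moreover,
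\begin{equation}\label{lip}
|\Gamma_R(t,m)-\Gamma_R(t',m')|\le Cb(R)\big(1+\|m\|_R+\|m'\|_R\big)^{2N}\Big(\frac{|t-t'|}{\ell_R}+\|m-m'\|_R\Big).
\end{equation}
To see this, rescale so that $R$ has size $1$ and corner $0$, and differentiate along the segment from $(t,m)$ to $(t',m')$. With $v=\kappa(s-t)^{2H}\asymp1$, the derivative of the integrand is the divergence in $y$ of
\[
\chi_R(s)\big(\tfrac12\dot v\,\nabla g_v(y-m)-\dot m\,g_v(y-m)\big).
\]
This field, divided by the factor multiplying $b(R)$ in \eqref{lip}, belongs to $\mathcal T$.

We next show that, for a box $Q$ and a finite family $\mathcal A$ of boxes containing $Q$,
\begin{equation}\label{fluct}
\Big\|\sup_{z\in Q\cap(T\times\R^d)}\Big|\sum_{R\in\mathcal A}\big(F_R(z)-\E F_R(z)\big)\Big|\Big\|_{16}\le C\Big(\sum_{R\in\mathcal A}b(R)^2\Big)^{1/2}.
\end{equation}
Let $z_0=(t_0,x_0)$ be the corner of $Q$. The Gaussian process $D_{t_0}$ is smooth on $(t_0,\infty)$. By scaling, each moment of $\|D_{t_0}\|_R$ is bounded uniformly in $R\supset Q$.

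Shift the white noise $dW$ by $h\in L^2(\R;\R^d)$. This adds to $D_{t_0}$ the function
\[
D^h(s)=c_H\int_0^\infty\big((s-t_0+v)^{H-1/2}-v^{H-1/2}\big)h(t_0-v)\,dv .
\]
For $3\ell\le s-t_0\le10\ell$ and $i\le N$, the $i$th derivative in $s$ of this kernel is at most $C\ell^{H-i}v^{-1/2}\min(v/\ell,\ell/v)^\alpha$. Let $h_j$ be the $L^2$ norm of $h(t_0-\cdot)$ on $[2^j,2^{j+1}]$. Then $\|D^h\|_R\le C\sum_j2^{-\alpha|j-\log_2\ell_R|}h_j$, and Young's inequality gives $\sum_{R\supset Q}\|D^h\|_R^2\le C\|h\|_2^2$.

The variable $Y=\sum_{R\in\mathcal A}F_R(z_0)$ is a smooth function of finitely many independent standard Gaussian variables. By \eqref{lip} and the last bound, its gradient satisfies
\[
|\nabla Y|^2\le C\sum_{R\in\mathcal A}b(R)^2(1+\|D_{t_0}\|_R)^{4N}.
\]
The Gaussian inequality $\|Y-\E Y\|_p\le C_p\|\,|\nabla Y|\,\|_p$ \cite[Theorem 2.2]{P} and Minkowski's inequality now bound $\|Y-\E Y\|_{16}$ by the right-hand side of \eqref{fluct}.

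For $z=(t,x)\in Q$, \eqref{mvn} gives $D_t(s)-D_{t_0}(s)=c_H\int_{t_0}^t(s-v)^{H-1/2}dW_v-(Z_t-Z_{t_0})$. Integrating by parts,
\[
\frac{t-t_0}{\ell_R}+\|x-x_0+D_t-D_{t_0}\|_R\le C\Big((\ell_Q/\ell_R)^H+\ell_R^{-1/2}\osc_{I_Q}W+\ell_R^{-H}\osc_{I_Q}Z\Big).
\]
Each $L^p$ norm of the right-hand side is at most $C_p(\ell_Q/\ell_R)^\alpha$. By \eqref{lip} and H\"older's inequality, $\|\sup_z|F_R(z)-F_R(z_0)|\,\|_{16}\le Cb(R)(\ell_Q/\ell_R)^\alpha$. Summing over $R$ by Cauchy--Schwarz completes the proof of \eqref{fluct}.

\smallskip\noindent\emph{Step 4: conclusion.} By \eqref{b}, there is $L=C\lambda$ such that $\sum_{Q\ni z}b(Q)\le L$ for all $z\in A'$. Say that $Q$ has \emph{class} $i\ge0$ if $2^{-i-1}L<b(Q)\le2^{-i}L$. For such $Q$, let $\mathcal A(Q)$ be the family of boxes of class $i$ that contain $Q$. Call $Q$ \emph{relevant} if $\#\mathcal A(Q)\le2^{i+1}$. In that case, let $\Omega_Q$ be the event that the supremum in \eqref{fluct}, with $\mathcal A=\mathcal A(Q)$, exceeds $2^{-i/4}/40$. We have $\sum_{R\in\mathcal A(Q)}b(R)^2\le2^{1-i}L^2$, so \eqref{fluct} gives $\PP(\Omega_Q)\le C_\lambda2^{-4i}$. Thus
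\[
\PP(\Omega_Q)^{1/2}\le C_\lambda b(Q)^2 .
\]

Let $z\in A'$. By \eqref{lip}, boxes with $b(R)=0$ do not contribute to $F(z)-\bar F(z)$. Every other box containing $z$ has a class, and at most $2^{i+1}$ of them have class $i$. Since $\sum_i2^{-i/4}/40<1/4$, some class $i$ contributes more than $2^{-i/4}/40$ in absolute value. The smallest box $Q\ni z$ of that class is relevant, and $\Omega_Q$ occurs.

So $A'$ is covered by the relevant boxes for which $\Omega_Q$ occurs. Finally, $V(Q,Z)\le C(\ell_Q^H+\osc_{I_Q}Z)^d$ has $L^2$ norm at most $C\ell_Q^{Hd}$. By Cauchy--Schwarz and \eqref{b},
\[
\E V(A',Z)\le C\sum_{Q\text{ relevant}}\ell_Q^{Hd}\,\PP(\Omega_Q)^{1/2}\le C_\lambda\sum_Q\ell_Q^{Hd}b(Q)^2\le C_\lambda\En(\mu).
\]
This proves Lemma \ref{key}, and with it Proposition \ref{hit}.\qed

\end{document}
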